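\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Maj}{\operatorname{Maj}}

\begin{document}
\title{Optimal Bounds for Strong Majority Edge Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a strong $1/k$-majority edge colouring of a graph, no colour may appear on more than a $1/k$ fraction of the edges adjacent to any given edge. P\k{e}ka{\l}a and Przyby{\l}o showed that for $k=2$ three colours suffice if the minimum degree $\delta$ is at least $5$, and asked which minimum degree guarantees such a colouring with $k+1$ colours for larger $k$.

We solve this problem. For every $k\ge2$ the condition $\delta\ge k^2+1$ is sufficient, and neither this bound nor the number of colours can be lowered. The previous bound was $2k^2+1$.

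For $k=2$ we also settle the case of small degrees: every graph which has a strong majority edge colouring at all has one with four colours. This is optimal, and proves a conjecture of Kalinowski, Kamyczura, Pil\'sniak and Wo\'zniak.
\end{abstract}

\maketitle

\section{Introduction}

In majority colourings a colour may be repeated in a neighbourhood, as long as it does not dominate it. The first result of this kind follows from a theorem of Lov\'asz~\cite{Lovasz}: the vertices of a finite graph can be $2$-coloured so that each shares its colour with at most half of its neighbours. A version for digraphs was studied by Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{digraph}. Bock \emph{et al.}~\cite{Bock} considered edge colourings in which every colour takes at most half of the edges at each vertex; for fractions other than one half see also~\cite{PPgen,PPlist}.

Kalinowski, Kamyczura, Pil\'sniak and Wo\'zniak~\cite{KKPW} imposed the restriction on the neighbourhoods of edges instead. They called an edge colouring of $G$ a \emph{strong majority edge colouring} if no colour appears on more than half of the edges adjacent to any one edge, and denoted by $\Maj'(G)$ the least number of colours needed. This number is defined exactly when $G$ is \emph{admissible}, that is, when no vertex of degree $1$ is adjacent to a vertex of degree $2$. They proved that $\Maj'(G)\le8$ for all admissible graphs and conjectured that $\Maj'(G)\le 4$. Antoniuk, Prorok and Salia~\cite{APS} lowered the general bound to $5$ and confirmed the conjecture for graphs without vertices of degree $2$ or $4$. P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP} then proved that $\Maj'(G)\le3$ if $G$ has minimum degree $\delta\ge5$. As found by McNeil (see~\cite{PP}), three colours are not enough for $K_{4,5}$.

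The paper~\cite{PP} also introduced \emph{strong $\frac1k$-majority edge colourings}, in which, for every edge $uv$, each colour appears on at most $(d(u)+d(v)-2)/k$ edges adjacent to $uv$. Its authors asked for the least $\delta_k$ such that all graphs with $\delta\ge\delta_k$ have such a colouring with $k+1$ colours. They showed that $\frac12(k^2-k)<\delta_k\le2k^2+1$, and mentioned $k^2+1$ as a possible upper bound without conjecturing it.

We prove that $\delta_k=k^2+1$ for every $k\ge2$; see Theorem~\ref{main} and Observation~\ref{lower}. The main theorem of~\cite{PP} is the case $k=2$, for which we obtain a new short proof. We also prove the four colour conjecture from~\cite{KKPW}; see Theorem~\ref{four}. Together these results give the optimal bound on $\Maj'(G)$ for every minimum degree.

Section~\ref{prelim} collects the tools. The two main theorems are proved in Sections~\ref{mainsect} and~\ref{foursect}, which are independent of each other. Section~\ref{gensect} extends Theorem~\ref{main} to larger numbers of colours, and Section~\ref{concl} contains some remarks and an open problem.

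\section{Preliminaries}\label{prelim}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. Given an edge colouring, $d_\alpha(v)$ is the number of edges of colour $\alpha$ at $v$. If $f$ assigns a positive integer to each vertex, then an \emph{$f$-colouring} is an edge colouring with $d_\alpha(v)\le f(v)$ for all $v$ and $\alpha$.

Besides Petersen's theorem that a regular graph of even degree decomposes into $2$-factors, we rely on two known results. The first is Vizing's theorem when $f\equiv1$. It also follows from the theorem of Hilton and de Werra~\cite{HdW} on equitable colourings, which was applied to strong majority colourings in~\cite{APS}.

\begin{theorem}[Hakimi and Kariv~\cite{HK}]\label{HKthm}
If $d(v)<qf(v)$ for every vertex $v$ of a graph $G$, then $G$ has an $f$-colouring with $q$ colours.
\end{theorem}

The second is the case $\Delta=4$ of the Hilton--Zhao conjecture. It is needed only in Section~\ref{foursect}.

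\begin{theorem}[Cranston and Rabern~\cite{CR}]\label{CRthm}
Let $G$ be a connected graph with maximum degree $4$ in which every vertex of degree $4$ has at most two neighbours of degree $4$. Then $G$ has a proper edge colouring with $4$ colours, unless $G$ is $K_5-e$.
\end{theorem}

The following use of Euler circuits is standard, cf.~\cite{Bock,PP}.

\begin{observation}\label{euler}
If $C$ is a connected graph with $d_C(x)\le2f(x)$ for all $x$, and the inequality is strict for some vertex $x_0$, then $C$ has an $f$-colouring with two colours.
\end{observation}

\begin{proof}
If $C$ has vertices of odd degree, join them all to a new vertex and colour alternately along an Euler circuit starting at the new vertex. Otherwise $d_C(x_0)\le2f(x_0)-2$, and we colour alternately along an Euler circuit starting at $x_0$.
\end{proof}

For the rest of this section fix $f$ and a set of $q$ colours. A graph $H$ with $d_H(v)\le qf(v)$ for all $v$ is \emph{critical} if it has no $f$-colouring, but all its proper subgraphs have one. The \emph{slack} of a vertex $v$ of $H$ is
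\[ s(v)=qf(v)-d_H(v). \]
A critical graph has no isolated vertices, and by Theorem~\ref{HKthm} it has a vertex of slack $0$.

In an $f$-colouring of $H-e$, we say that $v$ \emph{misses} the colour $\alpha$ exactly $f(v)-d_\alpha(v)$ times, and simply that it misses $\alpha$ if this number is positive. Counted with multiplicity, $v$ misses $s(v)+1$ colours if it is an end of $e$, and $s(v)$ colours otherwise. An \emph{$\alpha\beta$-component} is a component of the spanning subgraph formed by the edges coloured $\alpha$ or $\beta$. Interchanging $\alpha$ and $\beta$ in such a component gives another $f$-colouring.

\begin{lemma}\label{chain}
Let $uv$ be an edge of a critical graph $H$, and consider an $f$-colouring of $H-uv$.
\begin{enumerate}
\item[(a)] No colour is missed by both $u$ and $v$, and neither of them misses a colour more than once. In particular, $s(u)+s(v)\le q-2$.
\item[(b)] Suppose $u$ misses $\beta$ and $v$ misses $\alpha$. Let $C$ consist of the edge $uv$ and the $\alpha\beta$-components containing $u$ or $v$. Then a vertex of $C$ other than $u$ and $v$ misses neither $\alpha$ nor $\beta$, and misses no colour more than once.
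\end{enumerate}
\end{lemma}

\begin{proof}
Both $u$ and $v$ miss some colour, and a colour missed by both could be given to $uv$. Let $\alpha$, $\beta$ and $C$ be as in~(b), so $\alpha\neq\beta$. Then $d_C(x)\le2f(x)$ for every vertex $x$ of $C$. If this were strict for some $x$, recolouring $C$ with $\alpha$ and $\beta$ by Observation~\ref{euler} would give an $f$-colouring of $H$. So equality holds throughout. Hence $u$ misses $\beta$ once, $v$ misses $\alpha$ once, and no other vertex of $C$ misses $\alpha$ or $\beta$. As $\alpha$ and $\beta$ were arbitrary missed colours, $u$ and $v$ together miss $s(u)+s(v)+2$ distinct colours. This proves~(a).

Let $y\ne u,v$ be a vertex of $C$, and let $e$ be an edge of $C$ at $y$. All degrees in $C$ are even, so $C-e$ is connected. Recolouring $C-e$ with $\alpha$ and $\beta$ by Observation~\ref{euler} gives an $f$-colouring of $H-e$ in which the other colour classes are unchanged. By~(a) applied to $e$, the vertex $y$ misses none of the other colours more than once.
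\end{proof}

The next lemma carries part of Zhang's adjacency lemma~\cite{Zhang} over from proper edge colourings to $f$-colourings.

\begin{lemma}\label{adjacency}
Let $uw$ be an edge of a critical graph $H$ with $s(w)=q-2$, and let $x\ne w$ be a neighbour of $u$. Then $s(x)=0$, and $s(y)\le1$ for every neighbour $y\ne w$ of $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{chain}(a), $s(u)=0$, and in any $f$-colouring of $H-uw$ the vertex $u$ misses one colour while $w$ misses all the others. We consider only colourings in which $u$ misses a fixed colour $\beta$. For $\alpha\neq\beta$, let $C_\alpha$ be the graph $C$ of Lemma~\ref{chain}(b) for the edge $uw$ and the current colouring. If a vertex $z\ne u,w$ misses $\alpha$ or $\beta$, then it is not in $C_\alpha$, so interchanging the colours in its $\alpha\beta$-component changes no edge at $u$ or $w$. We call this operation the \emph{$\alpha$-swap at $z$}.

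Whatever the colour of $ux$ is, $x$ lies in some $C_\alpha$. Thus $x$ never misses $\beta$. It cannot miss a colour $\alpha\ne\beta$ either, as it would miss $\beta$ after the $\alpha$-swap at $x$. Hence $s(x)=0$.

Suppose that a neighbour $y\ne w$ of $x$ has $s(y)\ge2$, so $y\ne u$. We claim that
\begin{equation}\label{star}
\begin{gathered}
\text{if $y$ misses $\beta$, then it misses neither the colour of $ux$}\\
\text{nor that of $xy$, and it misses no colour more than once.}
\end{gathered}
\end{equation}
Let $\gamma$ and $\eta$ be the colours of $ux$ and $xy$, respectively. Since $y$ misses $\beta$, it lies in no $C_\alpha$, and therefore $\beta,\gamma,\eta$ are pairwise distinct. After the $\eta$-swap at $y$, the path $uxy$ has colours $\gamma,\beta$, so $y$ lies in $C_\gamma$. By Lemma~\ref{chain}(b), $y$ then misses neither $\beta$ nor $\gamma$, and misses no colour more than once. Undoing the swap gives~\eqref{star}.

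After a swap at $y$ if necessary, we may assume that $y$ misses $\beta$. Let $\gamma$ be the colour of $ux$; as above, $\gamma\ne\beta$. By~\eqref{star}, $y$ also misses a colour $\zeta\notin\{\beta,\gamma\}$. Perform the $\gamma$-swap at $y$ and then the $\zeta$-swap at $y$. Now $y$ misses both $\gamma$ and $\beta$, while $ux$ is still coloured $\gamma$. This contradicts~\eqref{star}.
\end{proof}

It remains to relate $f$-colourings to our problem. Fix $k\ge2$ and a graph $G$ with minimum degree greater than $k$. Write
\[ d_G(v)-1=kg(v)+r(v),\qquad 0\le r(v)\le k-1, \]
with $g(v)$ and $r(v)$ integers, and call $v$ \emph{rigid} if $r(v)=0$. A set $I$ of vertices is \emph{safe} if it is independent and each of its vertices has degree divisible by $k$ and no rigid neighbour. Put $f_I(v)=g(v)+1$ for $v\in I$, and $f_I(v)=g(v)$ otherwise. The vertices of $I$ play a role similar to that of the exceptional vertices of degree $8$ in~\cite{PP}.

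\begin{observation}\label{safe}
If $I$ is safe, then every $f_I$-colouring of $G$ is a strong $\frac1k$-majority edge colouring.
\end{observation}

\begin{proof}
It suffices to check that $f_I(u)+f_I(v)\le(d(u)+d(v)-2)/k$ for every edge $uv$. This is clear if $u,v\notin I$. If $u\in I$, then $f_I(u)=d(u)/k$, and $v$ is neither rigid nor in $I$, so $f_I(v)\le(d(v)-2)/k$.
\end{proof}

For $q$ colours, let $\sigma(v)=qf_I(v)-d_G(v)$. Then
\begin{equation}\label{sigma}
\sigma(v)=\begin{cases}(q-k)g(v)-r(v)-1&\text{if }v\notin I,\\ (q-k)g(v)-r(v)-1+q&\text{if }v\in I.\end{cases}
\end{equation}
If $\sigma$ is nonnegative and $G$ has no $f_I$-colouring with $q$ colours, then $G$ has a critical subgraph $H$. By Lemma~\ref{chain}(a), each vertex $v$ of $H$ satisfies
\begin{equation}\label{slack}
\sigma(v)\le s(v)\le q-2,
\end{equation}
and $\sigma(v)=s(v)$ only if all edges of $G$ at $v$ belong to $H$.

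\section{Main result}\label{mainsect}

\begin{theorem}\label{main}
Let $k\ge2$ be an integer. Every graph $G$ with minimum degree $\delta\ge k^2+1$ has a strong $\frac1k$-majority edge colouring with $k+1$ colours.
\end{theorem}

\begin{proof}
Let $q=k+1$. Put $D=k^2+k$ if $k\ge3$, and $D=8$ if $k=2$. Among the safe sets consisting of vertices of degree $D$, choose a maximal one, $I$. By Observation~\ref{safe}, it is enough to find an $f_I$-colouring of $G$ with $q$ colours.

We have $g(v)\ge k$ for all $v$. So by~\eqref{sigma}, $\sigma(v)\ge0$, with equality only if $v\notin I$ and $d_G(v)=k^2+k$. Suppose there is no $f_I$-colouring, and let $H$ be a critical subgraph of $G$. By~\eqref{sigma} and~\eqref{slack}, $H$ contains no vertex of $I$.

Assume first that $k\ge3$. A rigid vertex $w$ has $\sigma(w)=g(w)-1\ge k-1=q-2$. Thus, by~\eqref{slack},
\begin{equation}\label{rigid}
\text{every rigid vertex $w$ in $H$ has $d_G(w)=k^2+1$ and $s(w)=q-2\ge2$.}
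\end{equation}
A vertex of slack $0$ has degree $D$ in $G$, and all its edges are in $H$. Hence neither it nor any of its neighbours belongs to $I$. By the maximality of $I$,
\begin{equation}\label{dominated}
\text{every vertex of slack $0$ is adjacent in $H$ to a rigid vertex.}
\end{equation}

By Theorem~\ref{HKthm}, $H$ has a vertex $u$ of slack $0$. Let $w$ be a rigid neighbour of $u$, and let $x$ be any other neighbour of $u$. By~\eqref{rigid} and Lemma~\ref{adjacency}, $s(x)=0$, so by~\eqref{dominated} $x$ has a rigid neighbour $y$ in $H$. Since $s(y)\ge2$, Lemma~\ref{adjacency} forces $y=w$. Therefore $w$ is adjacent to $u$ and to all the $k^2+k-1$ other neighbours of $u$. This is impossible, as $d_G(w)=k^2+1$.

Now let $k=2$. For $v\notin I$, formula~\eqref{sigma} gives $\sigma(v)=0$ if $d_G(v)=6$, $\sigma(v)=1$ if $d_G(v)\in\{5,8\}$, and $\sigma(v)\ge2$ otherwise. By~\eqref{slack}, all vertices of $H$ have degree $5$, $6$ or $8$ in $G$. Suppose $H$ contains a vertex $v$ with $d_G(v)=8$. Then $s(v)=\sigma(v)=1$, so all edges at $v$ are in $H$. By Lemma~\ref{chain}(a), all neighbours of $v$ have slack $0$, and hence degree $6$ in $G$. But then $I\cup\{v\}$ is safe, contrary to the choice of $I$. So $H$ has maximum degree at most $6$, and $f_I\equiv2$ on $H$. Embedding $H$ in a $6$-regular graph and decomposing the latter into three $2$-factors, we obtain an $f_I$-colouring of $H$, a contradiction.
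\end{proof}

To show that the degree bound is sharp, we generalise McNeil's example $K_{4,5}$. The additional parameter $m$ will be useful in Section~\ref{gensect}.

\begin{observation}\label{lower}
Let $k,m\ge2$ and $q(m-1)<km$. Then $K_{km,km+1}$ has no strong $\frac1k$-majority edge colouring with $q$ colours.
\end{observation}

\begin{proof}
Put $n=km$, and let $F$ be a colour class of a strong $\frac1k$-majority edge colouring of $K_{n,n+1}$. Each edge is adjacent to $2km-1$ edges, of which at most $2m-1$ are in $F$. So for $x$ and $y$ in different parts,
\begin{equation}\label{bip}
d_F(x)+d_F(y)\le\begin{cases}2m+1&\text{if }xy\in F,\\2m-1&\text{if }xy\notin F.\end{cases}
\end{equation}
We claim that $|F|\le(m-1)(n+1)+1$. This is clear unless both parts contain a vertex with $d_F\ge m$. In that case $d_F\le m+1$ everywhere, by~\eqref{bip}. If $d_F(y)=m+1$ for some $y$, then summing $d_F$ over the part not containing $y$, and using~\eqref{bip} and $n\ge2m$, we get
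\[ |F|\le(m-2)(n+1)+2(m+1)\le(m-1)(n+1)+1. \]
Otherwise $d_F\le m$ everywhere, and $d_F(y)=m$ for some $y$ in the larger part. Summing over the smaller part gives
\[ |F|\le m^2+(n-m)(m-1)=(m-1)(n+1)+1. \]
This proves the claim. Since $q\le q(m-1)\le n-1$, any $q$ colour classes contain at most $(n-1)(n+1)+q<n(n+1)$ edges in total.
\end{proof}

For $m=k$ and $q=k+1$, this shows that $K_{k^2,k^2+1}$ needs more than $k+1$ colours.

\begin{corollary}
For every $k\ge2$ we have $\delta_k=k^2+1$.
\end{corollary}

\section{Four colours for all admissible graphs}\label{foursect}

We return to $k=2$ and drop the assumption on the minimum degree. As in~\cite{KKPW}, we split vertices of large degree, and as in~\cite{APS}, we replace paths of vertices of degree $2$ by single edges, short paths or pendant edges. The main new point is to split a suitable part of the vertices of degree $4$, so that Theorem~\ref{CRthm} applies to the rest. The reductions create parallel edges, so we first need a substitute for that theorem in multigraphs. A vertex is \emph{rainbow} if the edges at it have pairwise distinct colours.

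\begin{lemma}\label{multi}
Let $A$ be a multigraph with maximum degree at most $4$, and let $R$ be the set of its vertices of degree $4$. Suppose every edge is declared \emph{hard} or \emph{soft} so that
\begin{enumerate}
\item[(A1)] no soft edge has both ends in $R$;
\item[(A2)] no two hard edges at a vertex of $R$ are parallel;
\item[(A3)] each vertex of $R$ is joined by hard edges to at least two vertices outside $R$.
\end{enumerate}
Then $A$ has an edge colouring with $4$ colours such that
\begin{enumerate}
\item[(B1)] all vertices outside $R$ are rainbow, and no colour appears more than twice at a vertex of $R$;
\item[(B2)] if $uv$ is a hard edge and two other edges at $u$ have the same colour $\alpha$, then $v\in R$ and $\alpha$ appears at most once at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{pair} consists of a hard edge and a soft edge parallel to it. A vertex $u\in R$ is of \emph{type 1} if its edges are a pair, a hard edge to a vertex outside $R$, and an edge to a vertex of $R$. It is of \emph{type 2} if its edges form two pairs leading to two different vertices. Let $A'$ arise from $A$ by deleting the pairs at all vertices of these types. By~(A1), each deleted pair has one end $w$ outside $R$. There is at most one further edge at $w$, and it is not deleted. We call it the \emph{third edge} at $w$.

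We first show that each component of $A'$ either has a proper edge $4$-colouring, or is a component of $A$ isomorphic to $K_5-e$. Let $H$ be a minimal submultigraph of $A'$ with no proper edge $4$-colouring. Then $H$ is connected, and each of its edges is adjacent to at least four others.

Suppose $H$ has parallel edges $e,e'$ with ends $u,w$. By~(A1) and~(A2), we may assume that $w\notin R$. As $e$ is adjacent to at least four edges, $d_H(u)=4$, $d_H(w)=3$, and the other two edges $ux,ux'$ at $u$ do not end at $w$. No edge at $u$ was deleted, so $u$ is of neither type. By~(A2) and~(A3), it would be of type 1 if $x$ or $x'$ were in $R$, and of type 2 if $x=x'\notin R$. So $x$ and $x'$ are distinct vertices of degree at most $3$.

We now use Vizing's fan argument. Colour $H-e$ properly so that $e',ux,ux'$ get colours $1,2,3$, respectively. Then $u$ misses $4$, so $w$ does not, and hence $w$ misses $2$ and $3$. If $x$ missed $4$, we could recolour $ux$ with $4$ and give colour $2$ to $e$. The $34$-component of $u$ is a path ending at $w$, since otherwise an interchange on it would free colour $3$ for $e$. So if $x$ missed $3$, an interchange in its $34$-component would make it miss $4$ without affecting $u$ or $w$. Thus $x$ misses $1$, and by symmetry so does $x'$. The $14$-component of $u$ is a path starting at $u$, so it avoids one of $x,x'$, say $x$. After an interchange in the $14$-component of $x$, both $u$ and $x$ miss $4$, while $w$ still misses $2$. We can then colour $H$ as before, a contradiction.

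So $H$ is a simple graph. It has maximum degree $4$ by Vizing's theorem, and thus it is $K_5-e$ by~(A3) and Theorem~\ref{CRthm}. By~(A3), its two vertices of degree $3$ are outside $R$, so $H$ is a component of $A$, as claimed.

Consider such a component, with vertices $x_1,x_2,x_3$ of degree $4$ and $w,w'$ of degree $3$. Colour the edges $x_2x_3,x_1x_3,x_1x_2$ with $1,2,3$, the edges $wx_1,wx_2,wx_3$ with $1,2,4$, and the edges $w'x_1,w'x_2,w'x_3$ with $1,4,3$, in this order. The only repetition is that of colour $1$ on $x_1w$ and $x_1w'$, so (B1) and (B2) hold in this component. Colour all other components of $A'$ properly. It remains to colour the deleted pairs.

Let $u$ be of type 2, with pairs leading to $w$ and $w'$. Give both hard edges one colour $\alpha$ which is not used on the third edges at $w$ and $w'$. Give the soft edges two distinct colours other than $\alpha$, keeping $w$ and $w'$ rainbow. At most three colours are forbidden at each step. No hard edge at $u$ satisfies the hypothesis of~(B2).

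Let $u$ be of type 1, with its pair leading to $w$, and with a neighbour $y\in R$. Let $\beta_u$ be the colour of $uy$, and $\alpha_u$ the colour of the other edge of $A'$ at $u$. Call $u$ \emph{bad} if $w$ has a third edge and its colour $\gamma_u$ is not in $\{\alpha_u,\beta_u\}$. If $u$ and $y$ are both bad vertices of type 1 and $\alpha_u=\alpha_y$, recolour $uy$ with $\gamma_u$. This keeps $u$ and $y$ rainbow in $A'$ and affects no other vertex, and $u$ is no longer bad. So we may assume that $\alpha_u\ne\alpha_y$ for any adjacent bad vertices $u$ and $y$.

If $u$ is not bad, give its pair the two colours outside $\{\alpha_u,\beta_u\}$, which makes $u$ and $w$ rainbow. If $u$ is bad, give the hard edge of its pair the colour $\alpha_u$, and the soft edge the colour outside $\{\alpha_u,\beta_u,\gamma_u\}$. Then $w$ is rainbow, and the hypothesis of~(B2) holds at $u$ only for the edge $uy$ and the colour $\alpha_u$. The vertex $y$ is not of type 2, as it has a neighbour in $R$. So it ends up rainbow, or it is bad and repeats only the colour $\alpha_y\ne\alpha_u$. Hence (B1) and (B2) hold.
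\end{proof}

\begin{theorem}\label{four}
Every admissible graph $G$ satisfies $\Maj'(G)\le4$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. If $G$ is a cycle, each edge has to differ in colour from at most two others, and we colour greedily. Otherwise the edges of $G$ are partitioned into \emph{threads}. These are paths, possibly closed, whose inner vertices have degree $2$ and whose ends do not. Since $G$ is admissible, the ends of a thread of length at least $2$ have degree at least $3$.

\smallskip
\emph{Step 1: splitting vertices.}
Let $L$ be the set of vertices of degree other than $2$ and $4$. In the spirit of Lov\'asz~\cite{Lovasz}, partition the vertices of degree $4$ into sets $J$ and $R$ so that $2|E(G[L\cup J])|-3|J|$ is as small as possible. Moving a single vertex between $J$ and $R$ cannot decrease this quantity, so
\begin{equation}\label{partition}
\begin{gathered}
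\text{each vertex of $J$ has at most one neighbour in $L\cup J$,}\\
\text{and each vertex of $R$ has at least two.}
\end{gathered}
\end{equation}
Split each $v\in L$ into $p(v)=\lceil d(v)/3\rceil$ copies of degree at most $3$, distributing its edges among them. Split each $v\in J$ into $p(v)=2$ copies of degrees $3$ and $1$; if $v$ has a neighbour in $L\cup J$, the edge to it goes to the copy of degree $1$. All these copies are called \emph{nodes}, also when $p(v)=1$. Note that
\begin{equation}\label{copies}
p(v)\le\frac{d(v)-1}{2}\quad\text{for every $v\in L$ with $d(v)\ge3$.}
\end{equation}
From now on, each end of a thread is regarded as a node or a vertex of $R$.

A \emph{link} is a thread of length $3$ whose ends are two different nodes. Let $W$ be the multigraph on the nodes whose edges are the links. It has maximum degree at most $3$. Let $Z$ be a maximal independent subset of the set of nodes of degree $3$ in $W$. Then $W-Z$ has maximum degree at most $2$, so we may orient its links so that each node is the head of at most one of them.

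\smallskip
\emph{Step 2: the auxiliary multigraph.}
We form a multigraph $A$ from the nodes and the vertices of $R$ by replacing the threads as follows.
\begin{enumerate}
\item[(T1)] A thread of length $1$ becomes a hard edge.
\item[(T2)] A thread of length $2$ with at least one end at a node becomes a soft edge joining its ends.
\item[(T3)] A link with no end in $Z$ becomes a hard edge joining its ends.
\item[(T4)] A thread of length $3$ with two different ends, at least one of them in $R$, becomes a path of two hard edges through a new vertex.
\item[(T5)] Any other thread becomes two hard edges, joining its ends to two new leaves.
\end{enumerate}
Since $G$ is simple, $A$ has no loops and satisfies~(A2). Its vertices of degree $4$ are exactly those of $R$. Condition (A1) holds by~(T2), and (A3) by~\eqref{partition}.

Colour $A$ by Lemma~\ref{multi}. At each end of each thread, give the end edge of the thread the colour of the edge of $A$ which replaces it there. All nodes are now rainbow. Moreover,
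\begin{equation}\label{rainbowR}
\text{if $u\in R$ is an end of a thread of kind (T4) or (T5), then $u$ is rainbow.}
\end{equation}
Indeed, by~\eqref{partition} such a vertex has at least three hard edges to vertices outside $R$. Any two edges at $u$ leave out one of these, so they have different colours by~(B2).

\smallskip
\emph{Step 3: colouring the threads.}
We colour the remaining edges and recolour some end edges of links, and no other edges, so that the following hold. Here $e_1e_2\ldots e_n$ is any thread, read in either direction.
\begin{enumerate}
\item[(C1)] Every node is rainbow.
\item[(C2)] If $n\ge2$ and the thread starts at a node $N$, then the colour of $e_2$ appears on no edge at $N$ other than $e_1$.
\item[(C3)] The edges $e_i$ and $e_{i+2}$ have different colours for $1\le i\le n-2$.
\end{enumerate}

The two end edges of a link of kind (T3) have the same colour. Give this colour to its middle edge, and recolour the edge at its head with a colour absent from that node. At each node at most one edge is recoloured, and it gets a colour which was not there before. So (C1) is preserved, and (C3) holds for these links. In every thread of kind (T2) or (T3), the edge $e_2$ has the original colour of $e_1$, so (C2) holds as well. The colours at the nodes outside $Z$ are now final.

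Let $z\in Z$. The three edges at $z$ begin three links, which end at nodes $N_1,N_2,N_3\notin Z$, not necessarily distinct. Let $\alpha_i$ be the colour of the last edge of the $i$th link, and let $\mu_i$ be a colour absent from $N_i$. We claim that the four colours can be ordered as $\beta_0,\beta_1,\beta_2,\beta_3$ so that
\begin{equation}\label{order}
\beta_i\ne\alpha_i\quad\text{and}\quad\{\beta_0,\beta_i\}\cap\{\alpha_i,\mu_i\}\ne\emptyset\qquad\text{for }i=1,2,3.
\end{equation}
If $\mu_1=\mu_2=\mu_3$ and the $\alpha_i$ are pairwise distinct, take the order $\mu_1,\alpha_2,\alpha_3,\alpha_1$. Otherwise we may renumber the links so that $\mu_2\ne\mu_3$ or $\alpha_1=\alpha_2$. Put $\beta_0=\alpha_1$, and let $i\in\{2,3\}$. If $\beta_0\in\{\alpha_i,\mu_i\}$, then at least two choices of $\beta_i\ne\beta_0$ satisfy~\eqref{order}. If not, then $\beta_i=\mu_i$ is a valid choice. When the latter case occurs for both values of $i$, we have $\alpha_1\ne\alpha_2$, and hence $\mu_2\ne\mu_3$. So we can always choose $\beta_2\ne\beta_3$. The remaining colour serves as $\beta_1$, which proves the claim.

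Recolour the first edge of the $i$th link with $\beta_i$, and give its middle edge a colour from the intersection in~\eqref{order}. Then $z$ is rainbow, and its three links satisfy (C2) and~(C3). We do this for every $z\in Z$.

A thread of length $3$ which is not a link either is of kind (T4), or has both ends at the same node or the same vertex of $R$. Its end edges have different colours: in the first case by~(B1) at the new vertex, and in the second by~(C1) or~\eqref{rainbowR}. At most one node is an end of such a thread. We give the middle edge a colour absent from this node, or any colour if there is no such node.

Conditions (C2) and (C3) require nothing of a thread of length $2$ with both ends in $R$. Finally, in a thread of length $n\ge4$ we colour $e_2,\ldots,e_{n-1}$ greedily. For each of $e_2$ and $e_{n-1}$, condition (C2) forbids at most two colours and (C3) at most one. For any other inner edge at most two colours are forbidden.

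\smallskip
\emph{Step 4: verification.}
Let $uv$ be an edge of $G$. If $d(u)=d(v)=2$, the two edges adjacent to $uv$ have different colours by~(C3).

Suppose $d(v)=2\neq d(u)$. Then $uv$ is the first edge $e_1$ of a thread starting at $u$, and $d(u)\ge3$. There are $d(u)$ edges adjacent to $uv$, namely $e_2$ and the other edges at $u$. If $u\in L\cup J$, then by (C1) and (C2) each colour appears on at most $p(u)\le d(u)/2$ of them. If $u\in R$ and the thread is of kind (T2), then $e_2$ has the colour of $e_1$, so each colour appears at most twice by~(B1). If $u\in R$ and the thread is of another kind, the same bound follows from~\eqref{rainbowR}.

Suppose finally that neither $u$ nor $v$ has degree $2$, so $uv$ corresponds to a hard edge of $A$. Fix a colour, and let $n_u$ and $n_v$ count the edges of this colour other than $uv$ at $u$ and at $v$. We are done if $n_u\le(d(u)-1)/2$ and $n_v\le(d(v)-1)/2$, so assume that the first inequality fails. By (C1) and~\eqref{copies}, $u\notin L$. Thus $d(u)=4$, and $n_u=2$ by (C1) or~(B1).

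If $u\in R$, then (B2) gives $v\in R$ and $n_v\le1$. If $u\in J$, then $uv$ is not at the copy of $u$ of degree $1$, because the other copy is rainbow. Hence $v\notin L\cup J$, that is, $v\in R$. In $A$ the edge $uv$ joins $v$ to a vertex outside $R$, so (B2) applied at $v$ gives $n_v\le1$ again. In both cases at most three of the six edges adjacent to $uv$ have the fixed colour.
\end{proof}

\section{Generalisation to more colours}\label{gensect}

Let $\delta(k,q)$ be the least integer such that every graph with minimum degree at least $\delta(k,q)$ has a strong $\frac1k$-majority edge colouring with $q$ colours. We have shown that $\delta(k,k+1)=k^2+1$, and that $\delta(2,q)=2$ for $q\ge4$. The method of Section~\ref{mainsect} determines $\delta(k,q)$ exactly, or up to $1$, for all $q$ with $k<q<k^2+k$.

\begin{theorem}\label{general}
Let $k\ge3$ and $k<q<k^2+k$, and put $t=q-k$ and $m=\lceil k/t\rceil$. If $t=1$ or $t$ does not divide $k$, then $\delta(k,q)=km+1$. Otherwise $\delta(k,q)\in\{km+1,km+2\}$.
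\end{theorem}

\begin{proof}
We have $t(m-1)<k$, and so $q(m-1)<km$. For $m\ge2$, Observation~\ref{lower} therefore gives $\delta(k,q)\ge km+1$. For $m=1$, consider $K_{k,k+1}$. The $2k-1$ edges adjacent to any given edge must have distinct colours. As $k\ge3$, any two edges are both adjacent to some third edge. So $k^2+k>q$ colours are needed, and the same lower bound holds.

For the upper bounds, the case $t=1$ is Theorem~\ref{main}. Let $G$ have minimum degree $\delta\ge km+1$, so that $g(v)\ge m$ for all $v$. If $t$ does not divide $k$, take $I=\emptyset$. Then $\sigma(v)\ge tm-k>0$ by~\eqref{sigma}, and we apply Theorem~\ref{HKthm} and Observation~\ref{safe}.

Now let $tm=k$ and $\delta\ge km+2$. Among the safe sets consisting of vertices of degree $km+k$, choose a maximal one, $I$. By~\eqref{sigma}, $\sigma(v)\ge0$, with equality only if $d_G(v)=km+k$. A rigid vertex $v$ has $g(v)\ge m+1$, and hence $\sigma(v)\ge q-1$. Suppose $G$ has no $f_I$-colouring with $q$ colours. By~\eqref{slack}, a critical subgraph $H$ contains no rigid vertex and no vertex of $I$. It does contain a vertex $u$ of slack $0$, together with all neighbours of $u$ in $G$. Then $d_G(u)=km+k$ and $I\cup\{u\}$ is safe, a contradiction. Observation~\ref{safe} completes the proof.
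\end{proof}

\section{Concluding remarks}\label{concl}

As noted in~\cite{PP}, no assumption on the minimum degree allows fewer than $k+1$ colours in Theorem~\ref{main}, since $k$ colours can suffice only if $k$ divides $d(u)+d(v)-2$ for every edge $uv$. For $k=2$, this remark, the graph $K_{4,5}$ and Theorems~\ref{main} and~\ref{four} give the complete answer.

\begin{corollary}
The largest value of $\Maj'(G)$ over all admissible graphs $G$ with minimum degree at least $\delta$ equals $4$ if $\delta\le4$, and equals $3$ if $\delta\ge5$.
\end{corollary}

Theorem~\ref{HKthm} is also useful when the majority condition is imposed at vertices. It was conjectured in~\cite{PPgen} that every graph with $\delta\ge k^2$ has an edge colouring with $k+1$ colours in which $d_\alpha(v)\le d(v)/k$ for all $v$ and $\alpha$. This follows directly from the theorem of Hakimi and Kariv: for $f(v)=\lfloor d(v)/k\rfloor\ge k$ we have
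\[ (k+1)f(v)\ge d(v)-(k-1)+k>d(v). \]

Finally, we have not closed the gap of $1$ in Theorem~\ref{general}. For $t\ge2$, a vertex of degree $km+1$ may have slack $k-1<q-2$, and then Lemma~\ref{adjacency} does not apply.

\begin{problem}
Let $k\ge3$, and let $t\ge2$ divide $k$. Is it true that $\delta(k,k+t)=k^2/t+1$?
\end{problem}

\end{document}
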